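\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ws}{w^{\mathrm s}}
\newcommand{\wa}{w^{\mathrm a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Finite-time blow-up in fully cross-diffusive pursuit--evasion systems}
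\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\KOMAoptions{abstract=true}

\begin{abstract}
\noindent
We prove that smooth positive solutions of the pursuit--evasion model
\begin{align}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot(d_1\nabla u-\chi_1u\nabla v)+f_1(u,v),\\
v_t=\nabla\cdot(d_2\nabla v+\chi_2v\nabla u)+f_2(u,v)
\end{cases}
\end{align}
can become unbounded in finite time. This happens in every dimension $n\ge5$ if $d_2/d_1$ is small, and for all $d_1,d_2>0$ if $n$ exceeds an absolute constant. The smooth bounded domain, the coefficients $\chi_1,\chi_2>0$ and the polynomially bounded kinetics are arbitrary. The prey density diverges logarithmically at one prescribed point, and the corresponding initial data are dense among all nonnegative data in $W^{1,s}$ for $s<n$. For a range of saturated taxis sensitivities, including bounded ones for which global weak solutions are known, blow-up occurs in every dimension $n\ge3$.\\[2pt]
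The singularities are caused by the nonreal eigenvalues of the diffusion matrix. We find nondegenerate self-similar solutions of a limit system, correct them by a truncated Laplace transform, and perturb the result to an exact solution.\\[2pt]
\textbf{AMS Classification (2020):} 35B44 (primary); 35C06, 35K51, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
If predators chase their prey while the prey tries to escape, each population drifts along the gradient of the other. Tsyganov, Brindley, Holden and Biktashev \cite{TBHB} describe this situation by
\begin{align}\label{lin}
\begin{cases}
u_t=\nabla\cdot(d_1\nabla u-\chi_1u\nabla v)+f_1(u,v),\\
v_t=\nabla\cdot(d_2\nabla v+\chi_2v\nabla u)+f_2(u,v),
\end{cases}
\end{align}
with predator density $u$, prey density $v$ and positive constants $d_i,\chi_i$.

Amann's theory \cite{Amann} provides unique local classical solutions. They are global for $n\le3$ if the data are close to suitable homogeneous equilibria \cite{F20}; see \cite{JW} for small data in the whole space. For large data, Tao and Winkler \cite{TW1,TW2} obtained global weak solutions on intervals. Fuest \cite{F21} constructed global weak solutions in any dimension for the variant
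\begin{align}\label{P}\tag{P}
\begin{cases}
u_t=\nabla\cdot(D_1(u)\nabla u-S_1(u)\nabla v)+f_1(u,v)&\text{in }\Omega\times(0,T),\\
v_t=\nabla\cdot(D_2(v)\nabla v+S_2(v)\nabla u)+f_2(u,v)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),
\end{cases}
\end{align}
where
\begin{align}\label{DS}
D_i(s)=d_i(s+1)^{m_i-1},\qquad S_i(s)=\chi_is(s+1)^{q_i-1},
\end{align}
under conditions on the exponents. The system \eqref{lin} is the case $m_i=q_i=1$.

These works leave open whether a smooth solution can actually develop a singularity. For the Keller--Segel system it can \cite{HV,W13}, and the proof in \cite{W13} uses an energy that is unbounded from below. Without kinetics, however, \eqref{lin} dissipates the convex entropy $\int_\Omega(\chi_2u\ln u+\chi_1v\ln v)$, which is bounded from below. Singular solutions of strongly coupled parabolic systems are also known \cite{SJ,Mooney}, but in those examples the coefficients are designed together with the solution. To our knowledge, no blow-up result is available for \eqref{lin} or \eqref{P}.

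\paragraph{Main results.}
Throughout, $\Omega\subset\R^n$ is a smooth bounded domain, $d_i,\chi_i>0$, and $f_1,f_2\in C^\infty([0,\infty)^2)$ grow at most polynomially, together with their first derivatives. This includes $f_i\equiv0$ and all Lotka--Volterra kinetics.

\begin{definition}
We say that \eqref{P} \emph{blows up for a dense set of data} if the following holds. Let $x_0\in\Omega$, $s\in[1,n)$, $\eps>0$ and nonnegative $\bar u,\bar v\in W^{1,s}(\Omega)$ be given. Then there are $T\in(0,\eps)$ and a positive solution $(u,v)\in C^\infty(\Ombar\times[0,T))^2$ of \eqref{P} with
\[
\|u(\cdot,0)-\bar u\|_{W^{1,s}(\Omega)}+\|v(\cdot,0)-\bar v\|_{W^{1,s}(\Omega)}<\eps
\]
which is unbounded, but bounded outside each neighborhood of $x_0$.
\end{definition}

Our first theorem contains the original model \eqref{lin}.

\begin{theorem}\label{th1}
For each $n\ge5$ there is $\kappa_n\in(0,\infty]$, with $\kappa_n=\infty$ for all sufficiently large $n$, which has the following property. If
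\begin{align}\label{H1}\tag{H1}
m_1,q_1\in\R,\qquad m_2=1,\qquad q_2\in(0,1],\qquad \frac{d_2}{d_1}<\kappa_n,
\end{align}
then \eqref{P} blows up for a dense set of data. For the solutions obtained, $uv^{q_2}$ stays between two positive constants, and
\[
\frac{v(x,t)}{|\ln(T-t+|x-x_0|^2)|}\quad\text{has a finite positive limit as }(x,t)\to(x_0,T).
\]
\end{theorem}

Thus it is the fleeing species which becomes unbounded, while the predator density tends to zero at the singular point. Neither weak taxis nor strong logistic damping prevents this. If the taxis is saturated, a second mechanism appears, and it works in three dimensions.

\begin{theorem}\label{th2}
Let $n\ge3$ and
\begin{align}\label{H2}\tag{H2}
m_1=m_2=1,\qquad q_2<-1,\qquad q_1\ge0,\qquad \omega\defs1-q_1-\frac{q_1}{|q_2|}>0.
\end{align}
If $q_1=0$, assume also that $\chi_1\chi_2\ge2^{1-q_2}d_1^2$. Then \eqref{P} blows up for a dense set of data whenever $d_2$ is sufficiently small in terms of $n,d_1,\chi_i,q_i$. For the solutions obtained, $vu^{-q_1/|q_2|}$ stays between two positive constants, and
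\[
\frac{u^\omega(x,t)}{|\ln(T-t+|x-x_0|^2)|}\quad\text{has a finite positive limit as }(x,t)\to(x_0,T).
\]
\end{theorem}

For $q_1=0$ the diffusion is linear and both sensitivities are bounded. This case is covered by \cite[Theorem~1.1]{F21}, so the global weak solutions obtained there cannot in general be replaced by classical ones, even for $n=3$.

We do not decide whether \eqref{lin} admits blow-up for $n\le4$, or whether $\kappa_n=\infty$ is admissible for every $n\ge5$. We also make no claim on the stability of our solutions.

\paragraph{The blow-up mechanism.}
Where one density is large, suitable variables $w=(w_1,w_2)$ turn \eqref{P} into a perturbation of
\begin{align}\label{limit}
w_t=\nabla\cdot(A(w_1)\nabla w),\qquad A(U)\defs\begin{pmatrix}d&-\Sigma(U)\\1&D\end{pmatrix}.
\end{align}
For \eqref{lin}, for instance, $w=(\chi_1\chi_2uv,\chi_1v)$ and $\Sigma(U)=U$. Since constants may be added to $w_2$, one can look for solutions
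\begin{align}\label{ss}
\ws(x,t)=\big(U(z),\,V(z)-g\ln|t|\big),\qquad z=\frac{|x|^2}{4|t|},\quad t<0,
\end{align}
with $g>0$. The solution behind Theorem~\ref{th1} contains a small, almost predator-free core in which the prey density is lower than outside. The core shrinks and acts as a sink for the prey. Outside of it, $A$ is nearly constant with eigenvalues $\mu,\bar\mu\notin\R$, and the response to a point sink is rotated by the angle $\frac n2\arg\mu$. If this angle is $\pi$, the sink raises the prey level instead of lowering it. As $\arg\mu<\frac\pi2$, this requires $n>4$. In Theorem~\ref{th2} the core is a dense ball of prey, and the condition becomes $(\frac n2+2)\arg\mu=\pi$.

\paragraph{Structure of the paper.}
Section~\ref{sec:prof} constructs the solutions \eqref{ss} and shows that they are nondegenerate. The shrinking core is reminiscent of hole filling for the porous medium equation \cite{AG}. The error made by passing from \eqref{P} to \eqref{limit} decays only logarithmically. In Section~\ref{sec:app} we reduce it to a power by solving a convolution equation and taking a truncated Laplace transform, a device from the theory of Borel summation (see \cite{Costin}). Sections~\ref{sec:lin} and~\ref{sec:end} remove the remaining error. As in \cite{BK,MZ}, finitely many unstable modes are controlled through the initial data, but we do not need to know them.

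\paragraph{Notation.}
We put $k\defs\frac n2$ and $e_2\defs(0,1)$, and write $\rho(x,t)\defs(|t|+\frac14|x|^2)^{1/2}$ for $t<0$. The positive constants $c,C$ may change from line to line.

\section{Self-similar solutions to the limit system}\label{sec:prof}
Let $d,D>0$, and let $\Sigma$ be positive and real analytic on an open interval $I$. The function \eqref{ss} solves \eqref{limit} if and only if
\begin{align}\label{prof}
(1+z)\Big[z(U,V)'+ge_2-z^{1-k}\big(z^kA(U)(U,V)'\big)'\Big]=0.
\end{align}
Let $E$ be the Banach space of all $\varphi\in W^{2,\infty}_{\rm loc}((0,\infty))^2$ for which $\varphi$, $(1+z)^2\varphi'$ and $z(1+z)\varphi''$ are bounded. We set $w_*\defs(U,V+g\ln(1+z))$. The left-hand side of \eqref{prof} is an $L^\infty((0,\infty))^2$-valued smooth function of $(w_*,g)\in E\times\R$ as long as $U$ takes its values in a compact subset of $I$.

\begin{definition}
A \emph{profile} is a solution of \eqref{prof} of this kind with $g>0$ and $U,V\in C^\infty([0,\infty))$. It is \emph{nondegenerate} if the derivative $\mathbf L$ of the above function at $(w_*,g)$ is an isomorphism from $\mathbf E\defs\{(\varphi,\gamma)\in E\times\R:\varphi_2(0)=0\}$ onto $L^\infty((0,\infty))^2$.
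\end{definition}

\begin{theorem}\label{thprof}
A nondegenerate profile exists in each of the following cases.
\begin{enumerate}
\item[(i)] $n\ge5$, $I=(0,\infty)$, $\Sigma(U)=U$ and $D/d<\kappa_n$. Here $\kappa_n>0$, and $\kappa_n=\infty$ for large $n$.
\item[(ii)] $n\ge3$, $I=(-\infty,0)$, $\Sigma(U)=D^2\chi|U|(|U|+\iota)^{-q-1}$ with $q>1$, $\iota\in\{0,1\}$, $\chi>0$ and $\sup\Sigma\ge D^2$, and $d/D$ is sufficiently small.
\end{enumerate}
\end{theorem}

Rescaling $z$ and $V$ replaces $(d,D,\Sigma)$ by $(\lambda d,\lambda D,\lambda^2\Sigma)$, and rescaling $(U,V,g)$ replaces $\Sigma$ by $\Sigma(\lambda\,\cdot)$. Hence only the ratio $D/d$ matters in (i), and we may take $D=1$ in (ii).

We argue along a sequence of parameters $(k,d,D)$. In this section, statements refer to all sufficiently late terms of the sequence, constants do not depend on the term, and $o(1)$ is uniform in all remaining variables. For functions of two real shooting parameters $(\xi,\eta)$, the symbol $o_1(1)$ denotes convergence to zero in $C^1$.

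\subsection{The far field and the matching condition}
In terms of the fluxes $X=(K,L)\defs z^kA(U)(U,V)'$, equation \eqref{prof} reads
\begin{align}\label{ode}
U'=z^{-k}K',\qquad X'=A(U)^{-1}X+gz^{k-1}e_2,\qquad
A^{-1}=\frac1{dD+\Sigma}\begin{pmatrix}D&\Sigma\\-1&d\end{pmatrix}.
\end{align}
If $\psi=(U,V)'$ is bounded near $0$, this is equivalent to $A(U)\psi(z)=\int_0^1t^{k-1}(tz\psi(tz)+ge_2)\dd t$. By contraction on a small complex disc, each pair $(U(0),g)\in I\times\R$ determines a unique such solution, analytic in $z$ and in the parameters. We call it the \emph{regular solution}. It has to be matched with the following solutions near infinity.

\begin{lemma}\label{far}
Let $k\ge\frac32$ and $d,D\le C$. Let $\Sigma$ be fixed, and holomorphic and zero-free near the disc $|U-U_\circ|\le3r$, whose real diameter lies in $I$. Suppose that on this disc $A$ has holomorphic eigenvalues $\mu=\mu_+$ and $\mu_-$, conjugate for real $U$, such that
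\[
\tfrac12\le|\mu_\pm|\le2,\qquad|\mu_+-\mu_-|\ge c,\qquad\Re(\e^{\pm i\vartheta_0}/\mu_\pm)\ge\tfrac12
\]
for some $\vartheta_0\in(0,\frac\pi2)$. Let $0<R\le C$, with $R\to0$ or $k\to\infty$, and let $g_*>0$ satisfy $300^k\Gamma(k)g_*R^{-k}\to0$.

Then for complex $b,g$ with $|b-U_\circ|<2r$ and $|g|<g_*$, there is a solution of \eqref{ode} on $[R,\infty)$ with $U(R)=b$ and $|U-b|=o(1)$. It is holomorphic in $(b,g)$ and real for real $(b,g)$, and with $\mu=\mu(b)$,
\begin{align}\label{Zout}
Z^{\rm out}\defs K(R)+(\mu-d)L(R)=-(\mu-d)\,g\,\Gamma(k)\,\mu^k\e^{R/\mu}(1+o(1)).
\end{align}
For each term of the sequence, $w_*'$, $w_*''$ and their derivatives in $(b,g)$ are $O(z^{-2})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
We use functions which are continuous on $\{\Re z\ge R\}$ and holomorphic in its interior, with the norm $\|X\|\defs\sup|X(z)|(|z|+4k)^{1-k}$. Let $\Pi_\pm$ be the spectral projections of $A(b)$ and $\nu_\pm\defs\e^{\pm i\vartheta_0}$. Because $(|z|+t+4k)^{k-1}\le\e^{t/4}(|z|+4k)^{k-1}$, the operator
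\[
\mc GF(z)\defs-\sum_\pm\nu_\pm\int_0^\infty\e^{-t\nu_\pm/\mu_\pm}\Pi_\pm F(z+t\nu_\pm)\dd t
\]
has norm at most $C$. Moreover, $(\mc GF)'=A(b)^{-1}\mc GF+F$. Given $X$, put
\[
U[X]\defs b+N-N(R),\qquad N(z)\defs z^{-k}K(z)-k\int_z^\infty t^{-k-1}K(t)\dd t,
\]
integrating radially. Then $U[X]'=z^{-k}K'$. Since $(R+4k)^{k-1}\le C\,11^k\Gamma(k)$, we have
\[
|U[X]-b|\le C_k\|X\|,\qquad C_k\defs Ck\,11^k\Gamma(k)R^{-k},
\]
and $22^kC_kg_*\to0$ by assumption. Hence
\[
X\mapsto X^0+\mc G\big((A(U[X])^{-1}-A(b)^{-1})X\big),\qquad X^0\defs\mc G(gz^{k-1}e_2),
\]
is a contraction on a ball of radius $C|g|$. Its fixed point is holomorphic in $(b,g)$, is real on the real axis for real parameters, and satisfies $\|X-X^0\|\le CC_k|g|^2$. Therefore $|X(R)-X^0(R)|=o(1)\,2^{-k}\Gamma(k)|g|$.

The row $(1,\mu-d)$ is a left eigenvector of $A(b)$ for $\mu$, and $|\mu-d|\ge c$ because $(\mu_+-d)(\mu_--d)=\Sigma(b)$. By Cauchy's theorem,
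\[
(1,\mu-d)X^0(R)=-(\mu-d)g\,\e^{R/\mu}\Big(\Gamma(k)\mu^k-\int_0^Rt^{k-1}\e^{-t/\mu}\dd t\Big).
\]
As $(2R)^k/\Gamma(k+1)\to0$, this gives \eqref{Zout}. Finally, Cauchy's estimates yield $X^{(j)}=O(z^{k-1-j})$ on the real axis, also after differentiation in $(b,g)$. The last claim follows from $U'=z^{-k}K'$ and $V'+g/z=z^{-k}L'$.
\end{proof}

Suppose that the regular solution exists up to $R$ and that Lemma~\ref{far} applies to $b\defs U(R)$ and $g$. We then write $Z^{\rm in}\defs K(R)+(\mu(b)-d)L(R)$ for the regular solution and, if this is nonzero, define
\[
\mc M(U(0),g)\defs Z^{\rm out}/Z^{\rm in}\in\C\cong\R^2.
\]

\begin{lemma}\label{match}
If $\mc M=1$ at a point with $g>0$ at which the derivative of $\mc M$ is invertible, then the corresponding regular solution is a nondegenerate profile.
\end{lemma}

\begin{proof}
As $\mu\notin\R$, the two solutions have the same value of $(U,K,L)$ at $R$. They therefore form a profile. With $\psi\defs\varphi'$, the equation $\mathbf L(\varphi,\gamma)=f$ has the form
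\[
A(U)(z\psi'+k\psi)-z\psi=a_1\psi+a_2\varphi_1+a_3\gamma-\frac f{1+z},
\]
where $a_1=O(\min\{z,1\})$ and $a_2,a_3=O((1+z)^{-1})$. Near $0$, we invert $z\partial_z+k$ by $h\mapsto\int_0^1t^{k-1}h(tz)\dd t$. By contraction, there is exactly one solution with bounded $\psi$ for each $(\varphi_1(0),\gamma)$, and $z\psi'$ is bounded as well. Near infinity the equation becomes
\[
\psi'-A(U(\infty))^{-1}\psi=O(z^{-1})\psi+O(z^{-2})(\varphi_1,\gamma,f).
\]
The eigenvalues of $A(U(\infty))^{-1}$ have positive real parts. Integrating from infinity, we obtain exactly one solution with $\psi=O(z^{-2})$ for each $(\varphi_1(\infty),\gamma)$, and then $\psi'=O(z^{-2})$. Matching $(\varphi_1,\psi)$ at one point gives three linear equations for the three unknowns $\varphi_1(0),\varphi_1(\infty),\gamma$. Thus $\mathbf L$ is bijective if it is injective.

Let $f=0$. The solutions which are admissible at $0$ are the parameter derivatives of the regular solutions. Those admissible at infinity form a two-dimensional space, which is therefore spanned by the $b$- and $g$-derivatives of the solutions from Lemma~\ref{far}. For an element of the kernel, $(\varphi_1(0),\gamma)$ is consequently annihilated by the derivative of $\mc M$. So it vanishes, and $\varphi=0$.
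\end{proof}

\subsection{A predator-free core: proof of Theorem~\ref{thprof}(i)}
Let $\Sigma(U)=U$ and $\kappa\defs D/d$. It suffices to find a nondegenerate profile for all late terms of any sequence along which
\begin{align*}
\text{either}\quad&\text{(a)}\quad k\ge\tfrac52\text{ is fixed and }\kappa\to0,\\
\text{or}\quad&\text{(b)}\quad k\to\infty\text{ and }\kappa>0\text{ is arbitrary}.
\end{align*}
We normalize the parameters by
\begin{align}\label{norm}
d+D=2\cos\vartheta_0,\qquad z_*\defs kD\ln\frac1D,\qquad k\vartheta_0-z_*\sin\vartheta_0\in\pi+2\pi\Z
\end{align}
with some $\vartheta_0\in(0,\frac\pi2)$. This is possible by the intermediate value theorem. In case (a), $z_*\to0$ uniformly in $\vartheta_0$, and we can take $\vartheta_0\to\frac\pi k<\frac\pi2$. In case (b), the quantity $k(\frac\pi2-\vartheta_0)+z_*\sin\vartheta_0$ attains every value in $[1,8]$ on $[\frac\pi2-\frac8k,\frac\pi2)$, and we choose a suitable one of these values. In both cases,
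\begin{align}\label{sizes}
D\to0,\quad kD\to0,\quad z_*/k\to0,\quad z_*\le9,\quad k\cos\vartheta_0\le C,\quad kd\le C,\quad\sin\vartheta_0\ge c.
\end{align}
The eigenvalue $\mu(b)$ satisfies $\mu(1-dD)=\e^{i\vartheta_0}$ and, for real $b$ near $1$, $|\mu|^2=b+dD$ and $\mu'=i/(2\Im\mu)$. Set
\[
\Theta(b)\defs k\arg\mu(b)+z_*\Im\frac1{\mu(b)}.
\]
Since $(\arg\mu)'=\cos\vartheta_0/(2|\mu|^2\Im\mu)$, both $\Theta'$ and $\Theta''$ are bounded near $1$. Moreover,
\[
\Theta'(1-dD)=\frac{k\cos\vartheta_0-z_*\cos2\vartheta_0}{2\sin\vartheta_0}\ge c.
\]
We fix a small $r\in(0,\frac1{10})$, so that $\Theta'\ge c$ on $[1-r,1+r]$ and Lemma~\ref{far} applies with
\[
U_\circ\defs1,\qquad R\defs10^4\sqrt{z_*},\qquad g_*\defs8^kz_*^{k-1}/\Gamma(k)\le C.
\]
For $(\xi,\eta)\in[-\frac12,\frac12]\times[1-\frac r2,1+\frac r2]$ we define
\begin{align}\label{par}
z_1\defs z_*+kD\xi,\qquad g\defs\frac{(k-1)\eta z_1^{k-1}\e^{-k\xi}}{\Gamma(k)}\in(0,2^{-k}g_*].
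\end{align}
Finally, let $\epsilon\defs\exp(-\frac1{d\sqrt D})$ and $U_1\defs dD\epsilon$. The core is the region where $U\le U_1$.

\begin{lemma}\label{core}
There is a $C^1$ function $(\xi,\eta)\mapsto U(0)\in(0,U_1)$ such that the regular solution $U$ increases on $[0,z_1]$ to $U(z_1)=U_1$. Moreover,
\[
b_1\defs\frac{L(z_1)}{(k-1)z_1^{k-1}}=\eta+o_1(1),\qquad\theta_1\defs\frac{K(z_1)}{z_1^kU_1}\in[0,1],\qquad|\nabla_{\xi,\eta}\theta_1|\le Ck.
\]
\end{lemma}

\begin{proof}
Put $\Lambda\defs\e^{1/d}D^{-k}$. By \eqref{sizes}, $\epsilon\Lambda^C\to0$ for every fixed $C$. The quantities $k$, $\frac1d$, $\frac1g$, $\e^{2z_*/d}$ and $\e^{2z_*/D}$ are at most $\Lambda^C$. For $\ell\defs z^{-k}L$, $\theta\defs z^{-k}K/U$ and $\sigma\defs U/(dD+U)$, the system \eqref{ode} becomes
\begin{align}
d(\ln U)'&=(1-\sigma)(\ell/D+\theta),\label{c1}\\
(z^k\ell)'&=gz^{k-1}+z^k\big((1-\sigma)\ell/D-\sigma\theta\big),\label{c2}\\
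\theta'+k\theta/z&=(1-\theta)(1-\sigma)(\ell/D+\theta)/d,\label{c3}
\end{align}
with $\ell(0)=g/k$ and $\theta(0)=0$. As long as $U\le U_1$ and $z\le2z_*$, we have $\sigma\le\epsilon$. By comparison, $0\le\theta\le1$ and
\begin{align}\label{l0}
(1-\epsilon\Lambda^C)\ell_0\le\ell\le\ell_0\le\Lambda^C,\qquad\ell_0(z)\defs g\int_0^1t^{k-1}\e^{(1-t)z/D}\dd t.
\end{align}
In particular, $0<(\ln U)'\le\Lambda^C$ there.

\emph{Step 1: choice of $U(0)$.} Let $\delta$ denote a derivative with respect to $(U(0),g)$ at fixed $z$. Write $\gamma_0\defs\delta\ln U(0)$ and $\gamma_1\defs\delta\ln g$, and let $M$ be the supremum of $|\delta\ln U|+|\delta\theta|$ over the interval just described. Then $|\delta\sigma|\le\epsilon M$. Differentiating \eqref{c2} and subtracting $\gamma_1$ times \eqref{c2} gives
\begin{align}\label{dl}
|\delta\ell-\gamma_1\ell|\le\epsilon\Lambda^C(M+|\gamma_1|).
\end{align}
Hence \eqref{c3} yields
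\begin{align}\label{dth}
\delta\theta'+\Big[\frac kz+\frac{1-\sigma}d\Big(\frac\ell D+2\theta-1\Big)\Big]\delta\theta
=\gamma_1(1-\theta)\frac{(1-\sigma)\ell}{dD}+O\big(\epsilon\Lambda^C(M+|\gamma_1|)\big).
\end{align}
The bracket is at least $-\frac1d$. Using also \eqref{c1}, we find
\begin{align}\label{dU}
|\delta\theta|+|\delta\ln U-\gamma_0|\le\Lambda^C(|\gamma_1|+\epsilon M),\qquad\text{so}\qquad M\le2|\gamma_0|+\Lambda^C|\gamma_1|.
\end{align}
For $\gamma_1=0$ this means $\delta\ln U=\gamma_0(1+o(1))$. The point at which $U$ reaches $U_1$ therefore has a negative derivative with respect to $U(0)$, as long as it lies in $(0,2z_*)$. It tends to $0$ as $U(0)\nearrow U_1$, and it leaves this interval for small $U(0)$ because $(\ln U)'\le\Lambda^C$. So it equals $z_1$ for exactly one $U(0)$, which is a $C^1$ function of $(\xi,\eta)$.

\emph{Step 2: the value of $b_1$.} Now let $\delta$ be induced by $\partial\in\{\partial_\xi,\partial_\eta\}$. Then $|\gamma_1|\le Ck$ and $|\partial z_1|\le kD$. From $(\delta\ln U)(z_1)=-(\ln U)'(z_1)\partial z_1$ and \eqref{dU} we infer $|\gamma_0|+M\le\Lambda^C$. Thus \eqref{c2}, \eqref{l0} and \eqref{dl} give $\ell(z_1)/\ell_0(z_1)=1+o_1(1)$. Since $D^k\e^{z_1/D}=\e^{k\xi}$,
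\[
z_1^k\ell_0(z_1)=g\Gamma(k)\e^{k\xi}\Big(1-\int_{z_1/D}^\infty\frac{t^{k-1}\e^{-t}}{\Gamma(k)}\dd t\Big).
\]
The integrand is at most $2^k\e^{-t/2}$, so the integral and its derivatives are at most $Ck(3\sqrt D)^k=o(1)$. By \eqref{par}, $b_1=\eta+o_1(1)$.

\emph{Step 3: the derivatives of $\theta_1$.} We have $h\defs\ell(z_1)\ge ck/z_*\to\infty$ and $\ell_0'\le\ell_0/D$. Hence
\[
J(z)\defs\int_z^{z_1}\frac{(1-\sigma)\ell}D\ge ch\min\Big\{1,\frac{z_1-z}D\Big\}\ge2(z_1-z).
\]
The propagator of \eqref{dth} from $z$ to $z_1$ is therefore at most $\e^{-J(z)/(2d)}$, and the right-hand side is at most $|\gamma_1||J'|/d+o(1)$ in modulus. Thus $|\delta\theta(z_1)|\le2|\gamma_1|+o(1)\le Ck$. Next, $K'=z^kU'$ and \eqref{c1} imply
\[
1-\theta_1=kz_1^{-k}\int_0^{z_1}z^{k-1}\frac U{U_1}\le kz_1^{-k}\int_0^{z_1}z^{k-1}\e^{-J/d}\le\frac{CkdD}{z_1h}+\e^{-ch/d}\le\frac{Cd}h.
\]
By \eqref{c3}, $|\theta'(z_1)|\le C/D$. It follows that $|\partial\theta_1|\le|\delta\theta(z_1)|+kD|\theta'(z_1)|\le Ck$.
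\end{proof}

Beyond $z_1$, the function $U$ rises steeply to a nearly constant value. We allow complex data here, so that derivative bounds will follow from Cauchy's estimates.

\begin{lemma}\label{layer}
Let $z_1,b_1,\theta_1,g$ be arbitrary complex numbers with $|z_1-z_*|<kD$, $|b_1-1|<r$, $|\theta_1|<2k$ and $|g|<g_*$. The solution of \eqref{ode} with
\[
U(z_1)=U_1,\qquad K(z_1)=\theta_1z_1^kU_1,\qquad L(z_1)=L_1\defs(k-1)b_1z_1^{k-1}
\]
can be continued to $z=R$, holomorphically in these data, and
\[
U(R)=b_1+o(1),\qquad X(R)=L_1\big(\e^{(R-z_1)A(b_1)^{-1}}e_2+o(1)\big).
\]
For real data, the continuation is along $[z_1,R]$, and $U$ stays positive.
\end{lemma}

\begin{proof}
We first use $U\in[U_1,\frac12]$ as the independent variable. Let $h\defs L_1z_1^{-k}$, so that $|h|$ is comparable to $k/z_*=1/(D\ln\frac1D)$. The functions $\zeta\defs(z_1/z)^{k-1}$, $\tilde L\defs L/L_1$ and $\tilde\theta\defs K/(z_1^kU)$ solve
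\begin{gather*}
\frac{\mathrm d\zeta}{\mathrm dU}=-\frac{1+dD/U}{b_1(\tilde L+D\tilde\theta/h)},\qquad\frac{\mathrm d(U\tilde\theta)}{\mathrm dU}=\Big(\frac z{z_1}\Big)^k,\\
\frac{\mathrm d\tilde L}{\mathrm dU}=\Big(\frac z{z_1}\Big)^k\,\frac{\frac gz(z/z_1)^k(1+dD/U)+dh\tilde L/U-\tilde\theta}{h^2(\tilde L+D\tilde\theta/h)}.
\end{gather*}
As long as $|\zeta-1|\le\frac34$ and $|\tilde L-1|\le\frac12$, we have $|\tilde\theta|\le2k+C\le C|h|$ and $|g/z|\le C|h|$. Hence $|\mathrm d\tilde L/\mathrm dU|\le C(1+d/U)/|h|$. Because
\[
\int_{U_1}^{1/2}\Big(1+\frac dU\Big)\dd U\le CD^{-1/2}=o(|h|),
\]
we obtain $\tilde L=1+o(1)$ and $\zeta=1-U/b_1+o(1)$. The two bounds thus persist up to $U=\frac12$. At the corresponding point $z_2$,
\[
X=L_1(e_2+o(1)),\qquad|z_2-z_1|\le Cz_*/k=o(1),\qquad|z_2|\le R/2,\qquad|\arg z_2|\le Cr.
\]

We continue along the segment from $z_2$ to $R$, on which $|\mathrm dz|\le2\,\mathrm d|z|$ if $r$ is small. The integral of $|gz^{k-1}|$ over it is at most $C|L_1|(16R)^k/\Gamma(k+1)=o(|L_1|)$. As long as $|U-1|\le\frac34$, the matrix $A(U)^{-1}$ is bounded, and Grönwall's inequality gives $|X-L_1e_2|\le|L_1|(o(1)+C|z-z_2|)$. The same bound holds for $|K'-L_1|$, since $K'=L+D(K-dL)/(dD+U)$. Now
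\[
\int|L_1||z|^{-k}|\mathrm dz|\le C,\qquad\int|L_1||z|^{-k}|z-z_2||\mathrm dz|\le\frac{Cz_*}{k-2}=o(1).
\]
Integrating $U'=z^{-k}K'$, we find
\[
U(z)=b_1-(b_1-\tfrac12)(z_2/z)^{k-1}+o(1).
\]
So $|U-1|\le\frac34$ persists, $U(R)=b_1+o(1)$, and $\int|U-b_1||\mathrm dz|=o(1)$. Comparison with $X'=A(b_1)^{-1}X$ gives the formula for $X(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thprof}(i)]
We insert the data from Lemma~\ref{core} into Lemma~\ref{layer}. The $(\xi,\eta)$-derivative of each of $z_1,b_1,\theta_1,g$ is at most $C$ times its distance to the boundary of the admissible disc. By Cauchy's estimates, the errors in Lemma~\ref{layer} are $o_1(1)$. In particular $b=U(R)=\eta+o_1(1)$, and the error in \eqref{Zout} is $o_1(1)$ for the same reason. With $\mu=\mu(b)$, we thus have
\[
Z^{\rm in}=(\mu-d)\,g\Gamma(k)\e^{k\xi}\e^{(R-z_1)/\mu}(1+o_1(1)),\qquad\mc M=-\mu^k\e^{z_1/\mu-k\xi}(1+o_1(1)).
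\]
By \eqref{norm} and \eqref{sizes}, $\mc M=\exp(kF_1+iF_2)$, where
\[
F_1=\tfrac12\ln\eta-\xi+o_1(1),\qquad F_2=\Theta(\eta)-\Theta(1-dD)+o_1(1).
\]
The Poincaré--Miranda theorem provides a zero of $(F_1,F_2)$, and the Jacobian determinant is $-\Theta'(\eta)+o(1)\ne0$. By the chain rule, the derivative of $\mc M$ with respect to $(U(0),g)$ is invertible there. Lemma~\ref{match} completes the proof.
\end{proof}

\subsection{A dense core of prey: proof of Theorem~\ref{thprof}(ii)}
Now $k\ge\frac32$ is fixed, $D=1$ and $d\to0$. With $y\defs-U$, $s(y)\defs\Sigma(-y)$ and $M\defs K+L$, the system \eqref{ode} reads
\begin{align}\label{ode2}
y'=-z^{-k}K',\qquad K'=\frac{(1-s(y))K+s(y)M}{d+s(y)},\qquad M'=gz^{k-1}+M-K.
\end{align}
Let $\vartheta_0\defs\frac\pi{k+2}$ and $s_0\defs(2\cos\vartheta_0)^{-2}$. Since $k>1$, we have $s_0\in(\frac14,1)$. Let $y_0$ be the largest solution of $s(y_0)=s_0$. Then $s'<0$ on $[y_0,\infty)$, and we set
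\[
\Phi(y)\defs\int_y^\infty\frac s{1-s}.
\]
As $y\to\infty$ in the right half-plane, $s(y)\sim\chi y^{-q}$ and $y\Phi'(y)/\Phi(y)\to1-q$. Hence the inverse of $\Phi|_{[y_0,\infty)}$ extends holomorphically to a sector $\mc S\defs\{0<|\phi|<\Phi(y_0)+c,\ |\arg\phi|<c\}$, and
\begin{align}\label{sbd}
c|\phi|^{q/(q-1)}\le|s(\Phi^{-1}(\phi))|\le1-c\qquad\text{on }\mc S.
\end{align}
Put $\xi_0\defs\frac k2\ln s_0$ and $z_*\defs(k+q)d\ln\frac1d$. For a small fixed $r$ and complex $\xi,\eta$ with $|\xi-\xi_0|<r$ and $|\eta-y_0|<r$, let
\[
Y\defs\frac{(k-1)\Phi(\eta)}{z_*},\qquad K_1\defs Yz_*^k,\qquad g\defs\frac{\e^{-\xi}K_1}{\Gamma(k)},\qquad R\defs z_*^{\frac{k-1}{2k}}.
\]

\begin{lemma}\label{ball}
The regular solution with $y(0)=Y$ can be continued to $z=R$, holomorphically in $(\xi,\eta)$, and
\[
y(R)=\eta+o(1),\qquad K(R)=K_1(1+o(1)),\qquad M(R)=o(|K_1|).
\]
For real $(\xi,\eta)$, the continuation is along $[0,R]$, and $y$ stays positive.
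\end{lemma}

\begin{proof}
\emph{Step 1: the core.} Let $\eps_0>0$ be small and fixed, and put $z_1\defs d\ln(\eps_0z_*^{-q}d^{-k})=z_*(1+o(1))$. We consider real $z\le z_1$, as long as $|y-Y|\le|Y|/2$. Then $s=O(z_*^q)$, and $z_*^{q+1}/d^2\to0$ because $q>1$. Write $N(z)\defs\sup_{t\le z}|K(t)|\e^{-t/d}$. The last two equations in \eqref{ode2} give $M=\frac gkz^k(1+O(z))+O(d\,\e^{z/d}N)$ and
\begin{align}\label{Kint}
K(z)\e^{-z/d}=\frac g{kd}\int_0^z(1+o(1))s(y(t))\,t^k\e^{-t/d}\dd t+o(1)N(z).
\end{align}
Consequently $|K|+d|K'|\le Cz_*^q|g|\min\{z,d\}^k\e^{z/d}$, and
\begin{align}\label{yvar}
\int_0^z|y'|\le Cz_*^q|g|\frac{\e^{z/d}}{(1+z/d)^k}\le C\eps_0|Y|\e^{-(z_1-z)/(2d)}
\end{align}
with $C$ independent of $\eps_0$. For small $\eps_0$, the bound on $y-Y$ thus persists up to $z_1$. Moreover, $s(y)=s(Y)(1+o(1))$ on $[0,z_1/2]$, so \eqref{Kint} shows that
\[
\frac{K(z_1)}{K_1}=(1+o(1))\e^{-\xi}s(Y)d^k\e^{z_1/d}=\eps_0\chi\e^{-\xi}\big((k-1)\Phi(\eta)\big)^{-q}+o(1).
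\]
The real part of this number is at least $c>0$ if $r$ is small. By \eqref{yvar}, the variation of $y$ on $[0,z_1-\sqrt{dz_*}]$ is $o(|Y|)$. Since $K'=-z^ky'$, it follows that $K(z_1)=z_*^k(Y-y(z_1))+o(|K_1|)$. Also, $M(z_1)=o(|K_1|)$.

\emph{Step 2: the edge.} We take $y$ as the independent variable, on the segment from $y(z_1)$ to $y_2\defs\ln\frac1d$. There $\Re(1-y/Y)\ge c$ and $s=o(1)$, and
\[
\frac{\mathrm dK}{\mathrm dy}=-z^k,\qquad\frac{\mathrm dz}{\mathrm dy}=-\frac{z^k(d+s)}{(1-s)K+sM}.
\]
As long as $|M|\le|K_1|$ and $|z/z_*-1|$ is below a small constant, the first equation gives $|K|\ge c|K_1|$. The second then gives
\[
\int|\mathrm dz|\le\frac C{|Y|}\int(d+|s|)|\mathrm dy|\le Cd+Cz_*y_2^{1-q}=o(z_*).
\]
Hence $M=o(|K_1|)$, and both bounds persist. We reach $y_2$ at a point $z_2=z_*(1+o(1))$, with $K=K_1(1+o(1))$.

\emph{Step 3: the exterior.} We follow the segment from $z_2$ to $R$ and write $y=\Phi^{-1}(\phi)$. As long as $\phi\in\mc S$ and $\Re\phi\ge\frac12\Phi(y_2)$, \eqref{sbd} gives $|s|\ge cy_2^{-q}$. Since $dy_2^q\to0$ and $Ry_2^q\to0$, Grönwall's inequality yields $(K,M)=(K_1,0)+o(|K_1|)$. Therefore
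\[
\phi'=z^{-k}\frac s{d+s}\Big(K+\frac{sM}{1-s}\Big)=(k-1)\Phi(\eta)z_*^{k-1}z^{-k}(1+o(1)).
\]
On the segment, $z$ and $\mathrm dz$ have argument $o(1)$. Thus $\phi$ moves from $\Phi(y_2)=o(1)$ in the direction $\arg\Phi(\eta)+o(1)$, over a total length of at most $|\Phi(\eta)|+o(1)$. For small $r$ the conditions on $\phi$ persist, and $R/z_*\to\infty$ gives $\phi(R)=\Phi(\eta)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thprof}(ii)]
The eigenvalues of $A(-y_0)$ tend to $\sqrt{s_0}\,\e^{\pm i\vartheta_0}$. Hence Lemma~\ref{far} applies with $U_\circ=-y_0$ and $g_*=Cz_*^{k-1}$. We restrict $(\xi,\eta)$ to the real square of side $r$ centered at $(\xi_0,y_0)$, where all errors are $o_1(1)$ by Cauchy's estimates. As $1+d-\mu=\bar\mu$,
\[
Z^{\rm in}=K_1\bar\mu(1+o_1(1)),\qquad Z^{\rm out}=-\e^{-\xi}K_1\mu^{k+1}(1+o_1(1)).
\]
So $\mc M=\exp(F_1+iF_2)$ with
\[
F_1=\tfrac k2\ln s(\eta)-\xi+o_1(1),\qquad F_2=(k+2)\arccos\frac1{2\sqrt{s(\eta)}}-\pi+o_1(1).
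\]
The limit map vanishes at $(\xi_0,y_0)$, and its derivative there is invertible because $s'(y_0)\ne0$. Such a zero persists under $C^1$ perturbations, and Lemma~\ref{match} applies.
\end{proof}

\section{Approximative solutions to \eqref{P}}\label{sec:app}
We now introduce the variables in which \eqref{P} is close to \eqref{limit}. Under \eqref{H1}, let
\[
w\defs(\chi_1uS_2(v),\chi_1v),\qquad I\defs(0,\infty),\qquad(d,D)\defs(d_1,d_2),\qquad\Sigma(U)\defs U.
\]
Under \eqref{H2}, let $a\defs q_1/|q_2|$ and
\begin{gather*}
w\defs\Big(-vu^{-a},\frac{u^\omega}{\chi_1\omega}\Big),\qquad I\defs(-\infty,0),\qquad(d,D)\defs(d_2,d_1),\\
\Sigma(U)\defs\chi_1\chi_2|U|(|U|+\iota)^{q_2-1},
\end{gather*}
where $\iota=1$ if $q_1=0$ and $\iota=0$ otherwise. In both cases $(u,v)\mapsto w$ is a diffeomorphism from $(0,\infty)^2$ onto the convex set $\mc W\defs I\times(0,\infty)$, and it preserves the Neumann condition. Under the hypotheses of Theorem~\ref{th1} or Theorem~\ref{th2}, Theorem~\ref{thprof} provides a nondegenerate profile. We fix it, together with the function $\ws$ from \eqref{ss}.

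\begin{lemma}\label{struct}
The differential equations in \eqref{P} are equivalent to
\begin{align}\label{weq}
\mc N(w)\defs w_t-\mc A(w)\Delta w-\sum_{i,j}\mc B_{ij}(w)\nabla w_i\cdot\nabla w_j=\mc F(w),
\end{align}
where $\mc A,\mc B_{ij},\mc F$ are smooth on $\mc W$ and have the following properties.
\begin{enumerate}
\item[(i)] The eigenvalues of $\mc A$ have positive real parts.
\item[(ii)] For some $\alpha_1,\dots,\alpha_N>0$, the coefficients $\mc A$ and $\mc B_{ij}$ are functions of $(w_1,w_2^{-\alpha_1},\dots,w_2^{-\alpha_N})$ which are analytic near $I\times\{0\}$. Setting these powers to zero turns $\mc N(w)=0$ into \eqref{limit}.
\item[(iii)] $\mc F$ and $\mc F'$ grow at most polynomially as $w_2\to\infty$, locally uniformly in $w_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{H1}, put $\epsilon\defs\frac1{w_2}+\frac{q_2-1}{w_2+\chi_1}$, so that $\nabla\ln S_2(v)=\epsilon\nabla w_2$. With
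\[
J_0\defs\nabla w_1-\epsilon w_1\nabla w_2=\chi_1S_2(v)\nabla u,\qquad J_1\defs D_1(u)J_0-(1+u)^{q_1-1}w_1\nabla w_2,
\]
the equations become
\begin{align*}
w_{1t}-\epsilon w_1w_{2t}&=\nabla\cdot J_1-\epsilon J_1\cdot\nabla w_2+\chi_1S_2(v)f_1,\\
w_{2t}&=d_2\Delta w_2+\nabla\cdot J_0+\chi_1f_2.
\end{align*}
Here $u$ is a constant multiple of $w_1w_2^{-q_2}(1+\chi_1/w_2)^{1-q_2}$.

Under \eqref{H2}, put $\epsilon\defs\frac1{\omega w_2}$, so that $\nabla\ln u=\epsilon\nabla w_2$. With $J_0\defs\nabla w_1+a\epsilon w_1\nabla w_2=-u^{-a}\nabla v$ and
\[
J_1\defs d_2J_0-\chi_1\chi_2|w_1|(|w_1|+u^{-a})^{q_2-1}\nabla w_2,\qquad J_2\defs d_1\nabla w_2+(1+u^{-1})^{q_1-1}J_0,
\]
they become
\begin{align*}
w_{1t}+a\epsilon w_1w_{2t}&=\nabla\cdot J_1+a\epsilon J_1\cdot\nabla w_2-u^{-a}f_2,\\
w_{2t}&=\nabla\cdot J_2+(1-\omega)\epsilon J_2\cdot\nabla w_2+\chi_1^{-1}u^{\omega-1}f_1.
\end{align*}
Here $u=(\chi_1\omega w_2)^{1/\omega}$. These formulas show (ii) and (iii). Finally, $\mc A$ is similar to the diffusion matrix of \eqref{P}, whose trace and determinant are positive.
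\end{proof}

Since $w_*\in E$, we have
\begin{align}\label{wsb}
\rho|\nabla\ws|+\rho^2|\nabla^2\ws|+\rho^2|\ws_t|\le C.
\end{align}
Lemma~\ref{struct} bounds $\rho^2\mc N(\ws)$ only by a negative power of $|\ln\rho|$. Nondegeneracy allows us to gain a power of $\rho$.

\begin{lemma}\label{approx}
There are $\alpha\in(0,\frac12)$, $\rho_0>0$ and a $\mc W$-valued function $\wa$ on $\{\rho<\rho_0\}$, locally of class $W^{2,1}_\infty$, such that $|\mc N(\wa)|\le C\rho^{\alpha-2}$. As $\rho\to0$, it satisfies $\wa_2/|\ln\rho^2|\to g$ and
\begin{align}\label{close}
|\wa_1-\ws_1|+\rho|\nabla(\wa-\ws)|+\rho^2|\nabla^2(\wa-\ws)|+\rho^2|(\wa-\ws)_t|\to0.
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma\defs-\ln\rho^2=-\ln|t|-\ln(1+z)$, so that $\ws=w_*(z)+g\sigma e_2$. We make the ansatz
\[
\wa=w_*(z)+\lambda e_2+\varphi(z,\lambda),\qquad\lambda=\lambda(\sigma),\qquad\lambda'=g+\gamma(\lambda).
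\]
Put $\mathsf S\defs(g+\gamma)\partial_\lambda$ and $\mathsf D\defs\partial_z-(1+z)^{-1}\mathsf S$. On functions of $(z,\lambda)$,
\[
\rho^2\partial_t=(1+z)z\partial_z+\mathsf S,\quad\rho^2\Delta=(1+z)(z\mathsf D^2+k\mathsf D),\quad\rho^2\nabla F\cdot\nabla G=(1+z)z\,\mathsf DF\,\mathsf DG.
\]
Moreover, $(\wa_2)^{-\alpha_j}=\lambda^{-\alpha_j}(1+\lambda^{-1}(w_{*2}+\varphi_2))^{-\alpha_j}$. Since $w_*\in E$ and $U$ stays in a compact subset of $I$, Lemma~\ref{struct} shows that $\mathbf F\defs\rho^2\mc N(\wa)$ is a power series in the components of
\begin{gather}
\varphi,\quad(1+z)^2\varphi_z,\quad z(1+z)\varphi_{zz},\quad\gamma,\label{v1}\\
\varphi_\lambda,\quad\varphi_{\lambda\lambda},\quad(1+z)^2\varphi_{z\lambda},\quad\gamma_\lambda,\quad\lambda^{-1},\quad\lambda^{-\alpha_1},\dots,\lambda^{-\alpha_N}.\label{v2}
\end{gather}
Its coefficients are bounded functions of $z$, and it converges absolutely in $L^\infty((0,\infty))$ on a polydisc. The constant term vanishes by \eqref{prof}, and the part which is linear in \eqref{v1} is $\mathbf L(\varphi,\gamma)$.

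For a small $c_0>0$, we look for $(\varphi,\gamma)$ in the form
\begin{align}\label{lap}
(\varphi(\cdot,\lambda),\gamma(\lambda))=\int_0^{c_0}\e^{-\lambda\xi}\psi(\xi)\dd\xi,\qquad\psi\in L^1((0,c_0);\mathbf E),
\end{align}
and extend $\psi$ by zero. In the power series, we replace $(\varphi,\gamma)$ by $\psi$, the derivative $\partial_\lambda$ by multiplication with $-\xi$, each power $\lambda^{-\alpha'}$ by $\mathbf 1_{(0,c_0)}\xi^{\alpha'-1}/\Gamma(\alpha')$, and products by convolutions in $\xi$. For small $c_0$ and $\|\psi\|_{L^1}$, the resulting series converges in the Banach algebra $L^1((0,\infty);L^\infty((0,\infty)))$. We write its sum as
\[
\widehat{\mathbf F}=\mathbf L\psi+\mathbf N(\psi).
\]
Every term of $\mathbf N$ either is at least quadratic or contains a variable from \eqref{v2}. Let $\alpha_0\defs\min\{1,\alpha_1,\dots,\alpha_N\}$. Then $\|\mathbf N(0)\|_{L^1}\le Cc_0^{\alpha_0}$, and $\mathbf N$ has Lipschitz constant at most $C(c_0^{\alpha_0}+\delta)$ on the ball of radius $\delta$. Choosing first $\delta$ and then $c_0$ small, we obtain a fixed point of $\psi\mapsto-\mathbf L^{-1}\mathbf N(\psi)|_{(0,c_0)}$.

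For this $\psi$, the function $\widehat{\mathbf F}$ vanishes on $(0,c_0)$, so its Laplace transform is $O(\e^{-c_0\lambda})$. This transform is the power series $\mathbf F$ evaluated at \eqref{lap}, except that each $\lambda^{-\alpha'}$ has been changed by $O(\e^{-c_0\lambda/2})$. Hence $|\mathbf F|\le C\e^{-c_0\lambda/2}$ for large $\lambda$.

By dominated convergence, \eqref{lap} and its $\lambda$-derivatives tend to zero in $\mathbf E$ as $\lambda\to\infty$. A solution of $\lambda'=g+\gamma(\lambda)$ with a large initial value therefore satisfies $\lambda/\sigma\to g$. This gives $|\mathbf F|\le C\rho^\alpha$ for small $\alpha>0$. Finally, \eqref{close} follows from $\wa-\ws=(\lambda-g\sigma)e_2+\varphi$ and $(\lambda-g\sigma)'=\gamma$.
\end{proof}

\section{The linearized problem: a right inverse}\label{sec:lin}
We fix $p>n+2$ and recall three standard facts on the operator $\partial_t-\mc A\Delta$, where $\mc A$ is a continuous matrix-valued function whose eigenvalues have positive real parts; see \cite[Theorem~8.2]{DHP} and \cite{Sol}.
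\begin{itemize}
\item If $\mc A\in C^0(\Ombar)$, the Neumann problem on $\Omega\times(-1,0)$ with zero initial value has a bounded solution operator from $L^p$ to $W^{2,1}_p$.
\item If $\mc A$ is uniformly continuous and bounded lower order terms are present, the $W^{2,1}_p$ norm of a solution on a cylinder is controlled by its $L^2$ norm and the $L^p$ norm of the right-hand side on a larger cylinder with the same final time.
\item Schauder estimates hold, in the interior and at the boundary, if the coefficients are Hölder continuous.
\end{itemize}
The Lopatinskii--Shapiro condition is satisfied here, because $(|\xi|^2+\lambda\mc A^{-1})^{1/2}$ is invertible for $\Re\lambda\ge0$ and $(\xi,\lambda)\ne0$.

For $j\in\Z$ let $Q_j\defs\{(x,t)\in\R^n\times(-\infty,0):2^{-j-1}<\rho\le2^{-j}\}$. Given $\beta>0$, we define Banach spaces $\mc Y$ and $\mc X$ by
\begin{gather*}
\|f\|_{\mc Y}^2\defs\sum_{j\in\Z}\big\|\rho^{2-\beta-\frac{n+2}p}f\big\|_{L^p(Q_j)}^2,\\
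\|\varphi\|_{\mc X}\defs\big\|\rho^{-2}|\varphi|+\rho^{-1}|\nabla\varphi|+|\nabla^2\varphi|+|\varphi_t|\big\|_{\mc Y}.
\end{gather*}
Scaling, Hölder's inequality and the parabolic Sobolev embedding give
\begin{align}\label{emb}
\iint\rho^{2-n-2\beta}|f|^2\le C\|f\|_{\mc Y}^2,\qquad|\varphi|+\rho|\nabla\varphi|\le C\rho^\beta\|\varphi\|_{\mc X}.
\end{align}
Let $\mc L_*$ be the linearization of \eqref{limit} at $\ws$, that is,
\[
\mc L_*\varphi\defs\varphi_t-\nabla\cdot\big(A(U)\nabla\varphi+\varphi_1A'(U)\nabla\ws\big).
\]
It is homogeneous under parabolic scaling. By \eqref{wsb}, its coefficients of first and zeroth order are $O(\rho^{-1})$ and $O(\rho^{-2})$. No initial value is prescribed in the next lemma, and this is what compensates for unstable modes.

\begin{lemma}\label{inverse}
There are $\beta\in(0,\alpha)$ and a bounded linear operator $\mc R_0\colon\mc Y\to\mc X$ with $\mc L_*\mc R_0f=f$ for all $f\in\mc Y$.
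\end{lemma}

\begin{proof}
For $H\defs\operatorname{diag}(1/\Sigma(U),1)$, the symmetric part of $HA(U)$ is $\operatorname{diag}(d/\Sigma(U),D)$. This is the cancellation behind the entropy estimates in \cite{TW1,F21}. On $\R^n\times[-1,-\frac14]$, the substitution $\tilde\varphi=\rho^{-(n+2)/2}H^{1/2}\varphi$ thus turns $\mc L_*\varphi=f$ into a strongly parabolic system with bounded coefficients. So the Cauchy problem is well posed in the Hilbert space $\mc H$ with squared norm $\int(\rho^{-n-2}H)(\cdot,-1)\,\varphi\cdot\varphi$.

For solutions of $\mc L_*\varphi=0$, define $\mc T\colon\mc H\to\mc H$ by $\mc T\varphi(\cdot,-1)\defs\varphi(\frac\cdot2,-\frac14)$. We have $\rho|\nabla H|+\rho^2|H_t|\le C$. Integration by parts and Young's inequality therefore show that $\mc E(t)\defs\int\rho^{-n-2}H\varphi\cdot\varphi$ satisfies
\[
\mc E'\le C\int\rho^{-n-4}|\varphi|^2\le\tfrac12\mc E+C\int_B|\varphi|^2
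\]
for a sufficiently large ball $B$. Consequently,
\[
\|\mc T\varphi(\cdot,-1)\|_{\mc H}^2=\tfrac14\mc E(-\tfrac14)\le\tfrac12\|\varphi(\cdot,-1)\|_{\mc H}^2+C\|\varphi\|_{L^2(B\times(-1,-\frac14))}^2.
\]
By the Aubin--Lions lemma, the last term is the square of a compact seminorm on $\mc H$. Hence the essential norm of $\mc T$ is at most $2^{-1/2}$, and its spectrum is discrete outside the closed disc of this radius. We choose $\beta\in(0,\alpha)$ such that the circle of radius $2^{-\beta}$ does not meet the spectrum. Let $\Pi_{\rm s}$ and $\Pi_{\rm u}$ be the spectral projections for its interior and exterior.

Given $f\in\mc Y$, set $f_j(x,t)\defs4^{-j}f(2^{-j}x,4^{-j}t)$ and $N_j^2\defs\int_{-1}^{-1/4}\|f_j\|_{\mc H}^2$. As $\rho\ge\frac12$ for $t\le-\frac14$, \eqref{emb} gives $\sum_j4^{\beta j}N_j^2\le C\|f\|_{\mc Y}^2$. Solutions of $\mc L_*\varphi=f$ on the time intervals $[-4^{-j},-4^{-j-1}]$ fit together if the functions $\varphi^j\defs\varphi(2^{-j}\,\cdot,-4^{-j})$ satisfy
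\[
\varphi^{j+1}=\mc T\varphi^j+h_j\qquad(j\in\Z).
\]
Here $h_j$ is the Duhamel term, which is linear in $f_j$ and satisfies $\|h_j\|_{\mc H}\le CN_j$. We solve this recursion by
\[
\varphi^j\defs\sum_{i<j}\mc T^{j-1-i}\Pi_{\rm s}h_i-\sum_{i\ge j}\mc T^{j-1-i}\Pi_{\rm u}h_i.
\]
Young's inequality for convolutions gives $\sum_j4^{\beta j}\|\varphi^j\|_{\mc H}^2\le C\|f\|_{\mc Y}^2$. The resulting solution $\varphi\eqqcolon\mc R_0f$ thus satisfies
\[
\iint\rho^{-n-2-2\beta}|\varphi|^2\le C\sum_j4^{\beta j}\big(\|\varphi^j\|_{\mc H}^2+N_j^2\big)\le C\|f\|_{\mc Y}^2.
\]
On $Q_{-1}\cup Q_0\cup Q_1$, the coefficients of $\mc L_*$ are bounded and the principal one is uniformly continuous. We apply the local $W^{2,1}_p$ estimate on $Q_0$ to all dyadic rescalings of $\varphi$ and sum the squares. This yields $\|\varphi\|_{\mc X}\le C\|f\|_{\mc Y}$.
\end{proof}

\section{Unbounded solutions to \eqref{P}: proofs of Theorem~\ref{th1} and Theorem~\ref{th2}}\label{sec:end}
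We may assume that $x_0=0$. By density, we may also assume that $\bar u,\bar v$ are smooth and positive on $\Ombar$, with vanishing normal derivatives. Let $\bar w$ be the corresponding $\mc W$-valued function. Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and write $\zeta_r\defs\zeta(\cdot/r)$. For small $r>0$, define
\[
w^r\defs\zeta_r\wa+(1-\zeta_r)\bar w\qquad\text{on }\Omega\times(-r^2,0).
\]
The first component of $w^r$ stays in a compact subset of $I$, and the second is bounded away from zero, both uniformly in $r$. By \eqref{wsb} and Lemma~\ref{approx},
\begin{align}\label{wr}
\rho|\nabla w^r|+\rho^2|\nabla^2w^r|+\rho^2|w^r_t|\le C_r,\quad|\mc N(w^r)|\le C_r\rho^{\alpha-2},\quad w^r_2\le C(1+|\ln\rho|).
\end{align}
Here and below, only constants written as $C_r$ may depend on $r$.

\begin{lemma}\label{exact}
Let $r$ be sufficiently small and $\delta>0$. For all sufficiently small $\tau>0$, \eqref{weq} has a solution $w\in C^\infty(\Ombar\times(-\tau,0);\mc W)$ with $\partial_\nu w=0$ on $\partial\Omega$ and
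\begin{align}\label{corr}
|w-w^r|+\rho|\nabla(w-w^r)|\le\delta\rho^\beta.
\end{align}
\end{lemma}

\begin{proof}
Let $\mc Y_\tau$ consist of those elements of $\mc Y$ which vanish outside $\Omega\times(-\tau,0)$, where $\tau<r^2$. We write $\|\cdot\|$ for the $\mc Y$-norm taken over this set. Since $\beta<\alpha$, dominated convergence gives
\begin{align}\label{small}
\|\rho^{\alpha-2}\|\to0\qquad\text{as }\tau\to0.
\end{align}
Choose $\tilde w\in C^0(\Ombar;\mc W)$ which equals $\lim_{t\nearrow0}w^r(\cdot,t)$ outside $B_{r/16}$. Let $\mc R_1$ be the solution operator of the Neumann problem for $\partial_t-\mc A(\tilde w)\Delta$ on $\Omega\times(-1,0)$ with zero initial value. For $f\in\mc Y_\tau$, set
\[
\varphi^{\rm in}\defs\mc R_0(\mathbf 1_{B_{r/4}}f),\quad\varphi^{\rm out}\defs\mc R_1(\mathbf 1_{\Omega\setminus B_{r/4}}f),\quad\mc Rf\defs\zeta_{r/2}\varphi^{\rm in}+(1-\zeta_{r/16})\varphi^{\rm out}.
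\]
Then $\varphi=\mc Rf$ satisfies the Neumann condition and, uniformly in $\tau$,
\begin{align}\label{Rb}
\big\|\rho^{-2}|\varphi|+\rho^{-1}|\nabla\varphi|+|\nabla^2\varphi|+|\varphi_t|\big\|+\sup\rho^{-\beta}(|\varphi|+\rho|\nabla\varphi|)\le C_r\|f\|.
\end{align}
The two cutoff functions equal $1$ on $B_{r/4}$ and on its complement, respectively. Hence
\[
\mc N'(w^r)\mc Rf-f=\zeta_{r/2}\big(\mc N'(\wa)-\mc L_*\big)\varphi^{\rm in}+(1-\zeta_{r/16})\big(\mc A(\tilde w)-\mc A(w^r)\big)\Delta\varphi^{\rm out}+h.
\]
The remainder $h$ is supported in $\{|x|\ge r/16\}$ and contains at most first spatial derivatives of $\varphi^{\rm in}$ and $\varphi^{\rm out}$, so that $|h|\le C_r\|f\|$.

By Lemma~\ref{struct}(ii) and Lemma~\ref{approx}, the coefficients of order $j$ of $\mc N'(\wa)-\mc L_*$ are $o(\rho^{j-2})$ as $\rho\to0$. As $\mc R_0$ does not depend on $r$, the first term has norm at most $\frac18\|f\|$ if $r$ is small. We fix such an $r$. The coefficient in the second term is at most $C_r\tau$, and $\|h\|\le C_r\|\rho^{\alpha-2}\|\|f\|$. For small $\tau$ we therefore have
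\begin{align}\label{almost}
\|\mc N'(w^r)\mc Rf-f\|\le\tfrac14\|f\|.
\end{align}

Now consider
\[
\Psi(f)\defs f-\mc N(w^r+\mc Rf)+\mc F(w^r+\mc Rf)
\]
on the ball of radius $\delta'$ in $\mc Y_\tau$. If $\delta'$ is small, \eqref{Rb} keeps $w^r+\mc Rf$ in a subset of $\mc W$ on which $\mc A$, $\mc B_{ij}$ and their first two derivatives are bounded. For $\varphi=\mc Rf$ and any $\tilde\varphi=\mc R\tilde f$, \eqref{wr} gives
\[
|(\mc N'(w^r+\varphi)-\mc N'(w^r))\tilde\varphi|\le C_r\Big(|\varphi||\nabla^2\tilde\varphi|+|\nabla^2\varphi||\tilde\varphi|+\big(|\nabla\varphi|+\tfrac{|\varphi|}\rho\big)\big(|\nabla\tilde\varphi|+\tfrac{|\tilde\varphi|}\rho\big)\Big).
\]
By \eqref{Rb}, the norm of this expression is at most $C_r\delta'\|\tilde f\|$. Moreover, $\mc F$ and $\mc F'$, evaluated at $w^r+\varphi$, are bounded by a constant times a power of $1+|\ln\rho|$, hence by $C\rho^{\alpha-2}$. Together with \eqref{almost}, this shows that $\Psi$ has Lipschitz constant at most $\frac14+C_r\delta'+C_r\|\rho^{\alpha-2}\|$, and that $\|\Psi(0)\|\le C_r\|\rho^{\alpha-2}\|$. We choose first $\delta'$ and then, using \eqref{small}, $\tau$ small. Then $\Psi$ has a fixed point $f$, and $w\defs w^r+\mc Rf$ satisfies \eqref{weq} almost everywhere as well as \eqref{corr}.

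Finally, $w\in W^{2,1}_p(\Omega\times(-\tau,t))$ for each $t<0$, so $w$ and $\nabla w$ are Hölder continuous there. Repeated use of Schauder theory gives $w\in C^\infty(\Ombar\times(-\tau,0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} and Theorem~\ref{th2}]
Take $w$ from Lemma~\ref{exact} with $\tau<\eps$ and small $\delta$, restrict it to $[-\frac\tau2,0)$, shift time by $T\defs\frac\tau2$, and return to the variables $(u,v)$. This gives a positive solution of \eqref{P} in $C^\infty(\Ombar\times[0,T))^2$.

By \eqref{corr} and Lemma~\ref{approx}, $w$ is bounded outside each neighborhood of $x_0$, the component $w_1$ stays in a compact subset of $I$, and $w_2$ is bounded away from zero. Moreover, $w_2/|\ln\rho^2|\to g$ at the singular point. In view of the definition of $w$, these facts give the asserted behavior of $u$ and $v$.

It remains to estimate the initial data. The map $w\mapsto(u,v)$ and its derivative grow at most polynomially in $w_2$ on the relevant range. On $B_{2r}$ we have $|\nabla\zeta_r|\le C/|x|$. Hence the initial values and their gradients are bounded there by $C(1+|\ln|x||)^C/|x|$, uniformly in $r$ and $\tau$. This function belongs to $L^s(B_1)$ because $s<n$. So the $W^{1,s}(B_{2r})$-distance of the initial data from $(\bar u,\bar v)$ is less than $\frac\eps2$ if $r$ is small. Outside $B_{2r}$ we have $w^r=\bar w$, and by \eqref{corr} the distance is at most $C_r\delta$ in $C^1$. Choosing $\delta$ small completes the proof.
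\end{proof}

\end{document}
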